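\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathscr F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp constants in Kolmogorov's law of the iterated logarithm
at the critical bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be a sum of independent centered random variables, or a martingale,
with predictable variance $V_n\to\infty$. Suppose that its increments are
asymptotically bounded by $v(V_n/(2\log\log V_n))^{1/2}$. For $v=0$, the theorems
of Kolmogorov and Stout state that
$\ell=\limsup S_n/(2V_n\log\log V_n)^{1/2}$ equals $1$. This is known to fail
for every $v>0$. We determine, for every $v>0$, all possible values of $\ell$.
They fill an explicit interval $[\Lambda_-(v),\Lambda_+(v)]$, the same for
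independent summands and for martingales. For $|S_n|$ the two classes differ:
the range is again $[\Lambda_-(v),\Lambda_+(v)]$ for martingales, but it is a
strictly smaller explicit interval $[\Lambda_0(v),\Lambda_+(v)]$ for independent
summands. We also give necessary and sufficient integral tests for a boundary
to be crossed finitely often by all such sums, and to be crossed infinitely
often by all of them.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

Let $X=\{X_n:n\ge1\}$ be a sequence of square integrable martingale differences
with respect to a filtration $\{\ff_n\}$, and write
\[
S_n=\sum_{i\le n}X_i,\qquad \sigma_n^2=\ee(X_n^2\mid\ff_{n-1}),\qquad
V_n=\sum_{i\le n}\sigma_i^2 .
\]
For $t\ge0$ put
\[
L(t)=\log\log(t\vee e^e),\qquad b(t)=\Big(\frac{t\vee1}{2L(t)}\Big)^{1/2},\qquad
a(t)=2L(t)b(t),
\]
so that $a(t)=(2t\log\log t)^{1/2}$ for large $t$. We assume that, almost surely
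(a.s.),
\begin{align}
\label{eq:A1}
&V_n\to\infty\quad\text{and}\quad |X_n|\le B_n
\text{ for some finite $\ff_{n-1}$-measurable }B_n,\\
\label{eq:A2}
&\limsup_{n\to\infty}B_n/b(V_n)\le v\quad\text{for some constant }v<\infty .
\end{align}
When the $X_n$ are independent, we use their natural filtration and
$B_n=\|X_n\|_\infty$. We study
\[
\ell(X)=\limsup_{n\to\infty}\frac{S_n}{a(V_n)},\qquad
\ell^*(X)=\limsup_{n\to\infty}\frac{|S_n|}{a(V_n)} .
\]

If $v=0$, then $\ell(X)=\ell^*(X)=1$ a.s. This is due to Kolmogorov \cite{Kol}
for independent summands and to Stout \cite{Stout} for martingales.
Marcinkiewicz and Zygmund \cite{MZ} found in 1937 that finiteness of $v$ is not
enough, and Weiss \cite{Weiss} showed that no positive $v$ is small enough.
This leaves the question of which values the limit superior can take for a
given $v>0$.

The known answers are partial. For small $v$, Feller \cite{Feller} described the
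upper functions of a given independent sequence through a power series in its
cumulants. For arbitrary $v$ and independent summands, the work of Egorov
\cite{Egorov} and Tomkins \cite{Tomkins} gives
$0<\ell(X)\le1+\sum_{j\ge3}v^{j-2}/j!$. Teicher \cite{Teicher} obtained further
bounds. In the present normalization his upper bound reads
\begin{equation}
\label{eq:old}
\ell(X)\le\inf_{\lambda>0}\frac1\lambda
\Big(\frac12+\frac{e^{v\lambda}-1-v\lambda}{v^2}\Big).
\end{equation}
Fisher \cite{Fisher86,Fisher92} carried upper and lower bounds of this type over
to martingales. To our knowledge, the optimal constants have not been
determined for any $v>0$. We find them for all $v>0$.

They are expressed through the three functions
\[
\psi_-(y)=e^{-y}-1+y,\qquad \psi_0(y)=\log\cosh y,\qquad \psi_+(y)=e^y-1-y .
\]
For $v>0$ and $\eps\in\{-,0,+\}$, let
\[
\Psi_\eps(y)=\int_0^y\frac{\psi_\eps(z)}z\,dz,\qquad
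k_\eps(\lambda)=\frac2{v^2}\Psi_\eps(v\lambda),\qquad
R_\eps(x)=2\sup_{\lambda\ge0}\big(\lambda x-k_\eps(\lambda)\big)\in[0,\infty].
\]
Denote by $\mathscr M(v)$ the class of sequences that satisfy \eqref{eq:A1} and,
a.s., $B_n\le v\,b(V_n)$ for all large $n$. Our first result characterizes the
boundaries on which all members of $\mathscr M(v)$ agree.

\begin{theorem}
\label{thm:test}
Let $v>0$, and let $f(t)/\sqrt t$ be positive and non-decreasing on some interval
$[T,\infty)$, $T>0$. Put $\mathscr E_f=\{S_n>f(V_n)\text{ infinitely often}\}$ and
\[
\mathscr J_\eps(f)=\int_T^\infty\frac{\sqrt{L(t)}}t
\exp\Big(-L(t)\,R_\eps\Big(\frac{f(t)}{a(t)}\Big)\Big)\,dt .
\]
\begin{enumerate}
\item[(i)] If $\mathscr J_+(f)<\infty$, then $\pp(\mathscr E_f)=0$ for every
$X\in\mathscr M(v)$.
\item[(ii)] If $\mathscr J_-(f)=\infty$, then $\pp(\mathscr E_f)=1$ for every
$X\in\mathscr M(v)$. If $\mathscr J_0(f)=\infty$, the same holds for every
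conditionally symmetric $X\in\mathscr M(v)$.
\item[(iii)] The three conditions are necessary. For each $\eps$ there is an
independent sequence $X^\eps\in\mathscr M(v)$, not depending on $f$ and symmetric
if $\eps=0$, for which $\pp(\mathscr E_f)=0$ when $\mathscr J_\eps(f)<\infty$ and
$\pp(\mathscr E_f)=1$ when $\mathscr J_\eps(f)=\infty$.
\end{enumerate}
\end{theorem}

Let $\Lambda_\eps(v)$ be the positive root of $R_\eps(x)=1$. By
Lemma~\ref{lem:rate} below,
\begin{equation}
\label{eq:Lambda}
\Lambda_\eps(v)=\inf_{\lambda>0}\frac{\frac12+k_\eps(\lambda)}\lambda
=\frac{2\psi_\eps(y_\eps)}{v\,y_\eps},
\qquad\text{where $y_\eps>0$ solves}\quad
\psi_\eps(y)-\Psi_\eps(y)=\frac{v^2}4 .
\end{equation}
As an illustration of Theorem~\ref{thm:test}, take
\[
f_{\eps,p}(t)=\Lambda_\eps(v)\,a(t)+\frac{pv}{y_\eps}\,b(t)\log L(t),
\qquad p\in\mathbb R .
\]
Since $R_\eps'(\Lambda_\eps(v))=2y_\eps/v$, the integrand in
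$\mathscr J_\eps(f_{\eps,p})$ is of order $L(t)^{1/2-p}/(t\log t)$. Thus all members
of $\mathscr M(v)$ eventually stay below $f_{+,p}$ if and only if $p>3/2$, and all
of them exceed $f_{-,p}$ infinitely often if and only if $p\le3/2$.

Our second result answers the question raised above.

\begin{theorem}
\label{thm:main}
Let $v>0$ and assume \eqref{eq:A1}--\eqref{eq:A2}. Then
\begin{equation}
\label{eq:range}
\Lambda_-(v)\le\ell(X)\le\ell^*(X)\le\Lambda_+(v)\quad\text{a.s.}
\end{equation}
If the $X_n$ are independent, then also
\begin{equation}
\label{eq:two}
\ell^*(X)\ge\Lambda_0(v)\quad\text{a.s.}
\end{equation}
There are no further restrictions. Among sequences satisfying
\eqref{eq:A1}--\eqref{eq:A2}:
\begin{enumerate}
\item[(a)] each point of $[\Lambda_-(v),\Lambda_+(v)]$ is the a.s.\ value of
$\ell(X)$ for some independent $X$;
\item[(b)] each point of $[\Lambda_0(v),\Lambda_+(v)]$ is the a.s.\ value of
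$\ell^*(X)$ for some independent $X$;
\item[(c)] each point of $[\Lambda_-(v),\Lambda_+(v)]$ is the a.s.\ value of
$\ell^*(X)$ for some martingale difference sequence $X$.
\end{enumerate}
\end{theorem}

Because $\psi_-(y)<\psi_0(y)<y^2/2<\psi_+(y)$ for $y>0$, formula
\eqref{eq:Lambda} gives
\[
0<\Lambda_-(v)<\Lambda_0(v)<1<\Lambda_+(v).
\]
So, for every $v>0$, some martingale has smaller two-sided fluctuations than all
independent sums obeying the same bound. Also
$k_+(\lambda)<\psi_+(v\lambda)/v^2$ for $\lambda>0$, so \eqref{eq:old} is never
attained. Expanding \eqref{eq:Lambda}, we get
\begin{align*}
&\Lambda_\pm(v)=1\pm\frac v9+O(v^2),\qquad \Lambda_0(v)=1-\frac{v^2}{24}+O(v^4)
&&\text{as }v\to0,\\
&\Lambda_-(v)\sim\Lambda_0(v)\sim\frac2v,\qquad\Lambda_+(v)\sim\frac v{4\log v}
&&\text{as }v\to\infty .
\end{align*}
For $v=1$ the three constants are approximately $0.88$, $0.96$ and $1.11$.

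The proofs build on classical ideas. The functions $\psi_\pm$ occur in the
exponential inequalities of Bennett \cite{Bennett} and Freedman \cite{Freedman}.
We use versions of these for the mean under an exponential tilt, and apply them
to each increment with its own bound. This is what replaces $\psi_\eps$ by
$2\Psi_\eps$. The divergence half of Theorem~\ref{thm:test} uses mixtures of
likelihood ratios, a method of Robbins and Siegmund \cite{RS}. Lerche
\cite{Lerche} and Sasai, Miyabe and Takemura \cite{SMT} applied such mixtures to
the classical integral test, in settings where the exponent is Gaussian.

Section~\ref{sec:aux} contains the cumulant estimates and the two halves of a
general integral test. Both theorems are deduced from these in
Section~\ref{sec:proofs}.

\section{Auxiliary Lemmas}
\label{sec:aux}

Throughout this section $v>0$ and $\eps$ are fixed, and the index $\eps$ is
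usually dropped. The letters $c,K$ denote positive non-random constants whose
values may change. Put $\beta(t)=v\,b(t)$ and $\beta_n=\beta(V_n)$. The function
$\beta$ is continuous, non-decreasing and at least $v/\sqrt2$. We often use that
\begin{equation}
\label{eq:slow}
0\le L(t)-L(s)\le\log2\quad\text{and}\quad
1\le\frac{L(t)}{L(s)}\le1+\frac K{L(t)}\qquad\text{if }1\le s\le t\le s^2 .
\end{equation}

\begin{lem}
\label{lem:rate}
The function $k$ is smooth on $[0,\infty)$, with $k(0)=k'(0)=0$ and $k''>0$. On
$[0,k'(\infty))$ the function $R$ is smooth and increases strictly from $0$ to
$\infty$, and
\[
R(k'(\lambda))=2\big(\lambda k'(\lambda)-k(\lambda)\big),\qquad
R'(k'(\lambda))=2\lambda .
\]
Moreover \eqref{eq:Lambda} holds, $\Lambda_\eps$ is continuous, and
$\Lambda_\eps(v)\to1$ as $v\to0$.
\end{lem}

\begin{proof}
A change of variables gives $k(\lambda)=\int_0^1\psi(v\lambda\sqrt z)(v^2z)^{-1}dz$.
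Hence $k''(\lambda)=\int_0^1\psi''(v\lambda\sqrt z)\,dz>0$, and the formulas for $R$
follow by Legendre duality. With $y=v\lambda$ we have $k'(\lambda)=2\psi(y)/(vy)$
and $R(k'(\lambda))=4v^{-2}(\psi(y)-\Psi(y))$. The derivative of $\psi-\Psi$ is
$(y\psi'(y)-\psi(y))/y$, and its numerator is positive and increasing for $y>0$.
Thus $\psi-\Psi$ increases from $0$ to $\infty$, and \eqref{eq:Lambda} follows. The
last two claims follow from \eqref{eq:Lambda} and $\psi(y)\sim y^2/2$ as $y\to0$.
\end{proof}

The next lemma bounds the mean of a tilted increment. Integrating
\eqref{eq:step} in $\theta$ recovers the inequalities of \cite{Bennett,Freedman}.

\begin{lem}
\label{lem:step}
Let $\ee\xi=0$, $\ee\xi^2=\sigma^2$ and $|\xi|\le\gamma$, and put
$\kappa(\theta)=\log\ee e^{\theta\xi}$. Then, for $\theta\ge0$,
\begin{equation}
\label{eq:step}
\frac{\sigma^2}\gamma\psi_-'(\theta\gamma)\le\kappa'(\theta)\le
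\frac{\sigma^2}\gamma\psi_+'(\theta\gamma).
\end{equation}
If $\xi$ is symmetric, then $\psi_-$ may be replaced by $\psi_0$. Furthermore,
$e^{-2\theta\gamma}\sigma^2\le\kappa''(\theta)\le e^{2\theta\gamma}\sigma^2$.
\end{lem}

\begin{proof}
By scaling, take $\gamma=1$. Since $\ee e^{\theta\xi}\ge1$ and $(e^{\theta x}-1)/x$
is non-negative and non-decreasing in $x$,
\[
\kappa'(\theta)\le\ee\,\xi(e^{\theta\xi}-1)\le\sigma^2(e^\theta-1).
\]

For the lower bound put $w=1-e^{-\theta}$, $\mu=w\sigma^2$ and
$g(x)=e^{\theta x}/(1+wx)$ for $x\ge-1$. The function $g$ is log-convex and
$g(-1)=g(0)=1$. So $g\le1$ on $[-1,0]$, and $g$ is non-decreasing on $[0,\infty)$.
As $\mu\ge0$, this gives $(x-\mu)(g(x)-g(\mu))\ge0$ for all $x\ge-1$. Therefore
\[
\ee(\xi-\mu)e^{\theta\xi}=\ee(\xi-\mu)g(\xi)(1+w\xi)
\ge g(\mu)\,\ee(\xi-\mu)(1+w\xi)=0,
\]
that is, $\kappa'(\theta)\ge\mu$.

If $\xi$ is symmetric, then Chebyshev's association inequality for increasing
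functions of $|\xi|$, together with the concavity of $\tanh$ on $[0,\infty)$, gives
\[
\kappa'(\theta)=
\frac{\ee\,|\xi|\tanh(\theta|\xi|)\cosh(\theta\xi)}{\ee\cosh(\theta\xi)}
\ge\ee\,|\xi|\tanh(\theta|\xi|)\ge\sigma^2\tanh\theta .
\]
Finally, $\kappa''(\theta)=\min_z\ee(\xi-z)^2e^{\theta\xi-\kappa(\theta)}$ and
$|\theta\xi-\kappa(\theta)|\le2\theta$.
\end{proof}

Call $X$ \emph{regular after $m$} if, a.s., $V_n\to\infty$ and $|X_n|\le\beta_n$
for all $n>m$. For such $X$ and $n\ge m$, define
\[
H_n(\theta)=\sum_{m<i\le n}\frac{\sigma_i^2}{\beta_i^2}\psi(\theta\beta_i),
\qquad G(t,\theta)=2L(t)\,k(\theta b(t)).
\]
Note that $\partial_\theta G(t,\theta)=a(t)k'(\theta b(t))$. Up to a bounded error,
$H_n$ depends on the past only through $V_n$.

\begin{lem}
\label{lem:sum}
For each $A>0$ there is $K=K(A,v)$ with the following property. If $X$ is regular
after $m$, $t=V_n\ge e^e$, $V_m\le t/L(t)$ and $0\le\theta\le A/b(t)$, then
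\[
|H_n'(\theta)-\partial_\theta G(t,\theta)|\le Kb(t),\qquad
|H_n(\theta)-G(t,\theta)|\le K .
\]
\end{lem}

\begin{proof}
Let $\lambda=\theta b(t)$ and $h(y)=\psi'(y)/y$. The function $h$ is bounded and
Lipschitz on $[0,vA]$, and
\[
H_n'(\theta)=\theta\sum_{m<i\le n}\sigma_i^2h(\theta\beta_i),\qquad
\partial_\theta G(t,\theta)=\theta\int_0^th\big(v\lambda\sqrt{s/t}\big)\,ds .
\]
Since $\sigma_i\le\beta(t)$, the first expression differs from
$\theta\int_{V_m}^th(\theta\beta(s))\,ds$ by at most
\[
K\theta^2\beta(t)^2\sum_{m<i\le n}(\beta_i-\beta_{i-1})\le Kb(t).
\]
In both integrals, the range $s\le t/L(t)$ contributes at most
$K\theta t/L(t)\le Kb(t)$. For $t/L(t)\le s\le t$, \eqref{eq:slow} gives
\[
\theta\beta(s)=v\lambda\sqrt{s/t}\,\sqrt{L(t)/L(s)}
=v\lambda\sqrt{s/t}+O(1/L(t)).
\]
So the contributions of this range differ by at most
$K\theta t/L(t)\le Kb(t)$. This proves the first bound. The second follows by
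integration in $\theta$.
\end{proof}

We now turn $\mathscr J(f)$ into a series. The truncation of $f$ used for this is
the standard one; cf.\ \cite{Feller}. Let $f$ be as in Theorem~\ref{thm:test}, and
set $f(t)=f(T)\sqrt{t/T}$ for $t<T$. Define $x_*<x^*$ by $R(x_*)=1/2$ and
$R(x^*)=2$, and put
\[
\hat f(t)=\big(f(t)\vee x_*a(t)\big)\wedge x^*a(t),\qquad
u(t)=L(t)\,R\big(\hat f(t)/a(t)\big).
\]
Then $\hat f(t)/\sqrt t$ is non-decreasing for $t\ge1$. Define a grid by
\[
t_0=e^e\vee T,\qquad \log t_{j+1}=\log t_j+L_j^{-1/2},\qquad L_j=L(t_j).
\]
Let $\lambda_j$ solve $k'(\lambda_j)=\hat f(t_j)/a(t_j)$, and put
\[
\theta_j=\lambda_j/b(t_j),\qquad
u_j=u(t_j)=\theta_j\hat f(t_j)-G(t_j,\theta_j).
\]
By Lemma~\ref{lem:rate}, all $\lambda_j$ lie in a fixed interval
$[\lambda_*,\lambda^*]\subset(0,\infty)$.

\begin{lem}
\label{lem:series}
If $\mathscr J(f)<\infty$, then $\sum_je^{-u_j}<\infty$ and $\hat f(t)\le f(t)$ for
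large $t$. If $\mathscr J(f)=\infty$, then $\sum_{j\in J}e^{-u_j}=\infty$, where
$J=\{j:f(t_j)\le\hat f(t_j)\}$.
\end{lem}

\begin{proof}
Suppose that $f(t)\le x_*a(t)$ for arbitrarily large $t$. For such $t$, both $f/a$
and $\hat f/a$ are at most $x_*+o(1)$ on $[\sqrt t,t]$. Once $t$ is large, this
interval therefore contributes at least $\frac12(\log t)^{1/4}$ to each of
$\mathscr J(f)$ and $\mathscr J(\hat f)$. So both integrals diverge.

Otherwise, for large $t$ we have $\hat f\le f$, and the two integrands differ only
where $f>x^*a$. There both are bounded by the integrable function
$\sqrt{L(t)}/(t\log^2t)$. In either case $\mathscr J(f)$ and $\mathscr J(\hat f)$
converge or diverge together.

For $1\le s\le t\le s^2$, monotonicity and \eqref{eq:slow} give
$\hat f(s)/a(s)\le\hat f(t)/a(t)+K/L(t)$. Since $R$ is increasing and Lipschitz on
$[x_*,x^*]$, it follows that $u(s)\le u(t)+K$. Hence
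$u_j-K\le u(t)\le u_{j+1}+K$ on $[t_j,t_{j+1}]$. Also
$c\le\int_{t_j}^{t_{j+1}}\sqrt{L(t)}\,dt/t\le K$. Thus $\mathscr J(\hat f)$ is finite
exactly when $\sum_je^{-u_j}$ is. It remains to note that $u_j=2L_j$ for
$j\notin J$, and that $\sum_je^{-2L_j}<\infty$.
\end{proof}

\begin{lem}
\label{lem:tangent}
For all $j$ and $t_j^{-1/2}\le\rho\le e$,
\[
-KL_j(1-\sqrt\rho)^2-K\le
\theta_j\sqrt\rho\,\hat f(t_j)-G(\rho t_j,\theta_j)-u_j
\le-cL_j(1-\sqrt\rho)^2+K .
\]
\end{lem}

\begin{proof}
Write $k(y)=y^2q(y)$, where $q$ is smooth. By \eqref{eq:slow},
\[
G(\rho t_j,\theta_j)
=2L_j\lambda_j^2\rho\;q\Big(\lambda_j\sqrt{\rho L_j/L(\rho t_j)}\Big)
=2L_jk(\lambda_j\sqrt\rho)+O(1).
\]
Since $\theta_j\hat f(t_j)=2L_j\lambda_jk'(\lambda_j)$, the middle expression in the
lemma equals
\[
-2L_j\big[k(\lambda_j\sqrt\rho)-k(\lambda_j)
-k'(\lambda_j)\lambda_j(\sqrt\rho-1)\big]+O(1).
\]
Now apply Taylor's formula and the bounds $c\le k''\le K$ on $[0,2\lambda^*]$.
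\end{proof}

Let $X$ be regular after $m$, and put
$\kappa_n(\theta)=\log\ee(e^{\theta X_n}\mid\ff_{n-1})$. We say that $X$ is of
\emph{upper type} $\eps$ if, for each $A>0$, there is a summable non-random
sequence $e_n\ge0$ such that, a.s.,
\[
\kappa_n'(\theta)\le\frac{\sigma_n^2}{\beta_n}\psi_\eps'(\theta\beta_n)+e_n,
\qquad n>m,\quad 0\le\theta\beta_n\le A .
\]
\emph{Lower type} $\eps$ is defined by the reverse inequality, with $-e_n$ in place
of $e_n$. Write
\[
C_n(\theta)=\sum_{m<i\le n}\kappa_i(\theta),\qquad
Z_n(\theta)=\exp\big(\theta(S_n-S_m)-C_n(\theta)\big).
\]
Then $C_n\ge0$, and $\{Z_n(\theta):n\ge m\}$ is a positive martingale with mean one.
In the range of Lemma~\ref{lem:sum} we obtain
\begin{align}
\label{eq:up}
&C_n(\theta)\le G(V_n,\theta)+K&&\text{for upper type},\\
\label{eq:low}
&C_n(\theta)\ge G(V_n,\theta)-K,\quad
C_n'(\theta)\ge\partial_\theta G(V_n,\theta)-Kb(V_n)&&\text{for lower type}.
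\end{align}
These constants do not change when $m$ is increased.

\begin{lem}
\label{lem:conv}
If $X$ is of upper type $\eps$ and $\mathscr J_\eps(f)<\infty$, then
$\pp(\mathscr E_f)=0$.
\end{lem}

\begin{proof}
Suppose that $V_n=\rho t_j\in[t_j,t_{j+1})$ and $S_n>\hat f(V_n)$. Then
$S_n>\sqrt\rho\,\hat f(t_j)$ and $L_j(1-\sqrt\rho)^2\le K$. If $j$ is so large that
$\theta_j|S_m|\le1$ and $V_m\le t_j/L_j$, then \eqref{eq:up} and
Lemma~\ref{lem:tangent} give $\log Z_n(\theta_j)\ge u_j-K$. By the maximal
inequality for positive martingales,
\[
\pp\Big(\sup_{n\ge m}\log Z_n(\theta_j)\ge u_j-K\Big)\le e^{K-u_j}.
\]
Lemma~\ref{lem:series} and the Borel--Cantelli lemma now show that, a.s.,
$S_n\le\hat f(V_n)\le f(V_n)$ for all large $n$.
\end{proof}

\begin{lem}
\label{lem:div}
If $X$ is of lower type $\eps$ and $\mathscr J_\eps(f)=\infty$, then
$\pp(\mathscr E_f)=1$.
\end{lem}

\begin{proof}
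Let $\tau=\tau_m=\inf\{n>m:S_n>f(V_n)\}$. It suffices to find $c_0>0$ such that,
for all large $m$,
\begin{equation}
\label{eq:goal}
\pp(\tau_m<\infty\mid\ff_m)\ge c_0\quad\text{a.s.}
\end{equation}
Indeed, then $\pp(\tau_m<\infty\mid\ff_{m'})\ge c_0$ for all $m'\ge m$. L\'evy's
zero--one law gives $\tau_m<\infty$ a.s., for every large $m$.

Fix $m$ and $M>0$. We work conditionally on $\ff_m$, on the event
$\{|S_m|+V_m\le M\}$. By Lemma~\ref{lem:series}, there is a finite set
$W\subset J$, with $\min W$ as large as we wish, such that
\begin{equation}
\label{eq:window}
1\le\sum_{j\in W}e^{-u_j}\le2 .
\end{equation}
Below, $\min W$ is taken large in terms of $M$. The constants $c,K$ do not depend
on $m$, $M$ or $W$.

For $j\in W$, let $\nu_j=\max\{n\ge m:V_n\le t_j\}$. This is a finite stopping
time, because $V_n$ is predictable. By Lemma~\ref{lem:step},
$C_{\nu_j}(2\theta_j)\le KL_j$. Since
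$Z_n(\theta)^2\le Z_n(2\theta)e^{C_n(2\theta)}$, the martingale
$Z_{n\wedge\nu_j}(\theta_j)$ is bounded in $L^2$. Let $\qq_j$ be the probability
measure with density $Z_{\nu_j}(\theta_j)$. Optional stopping gives
\begin{equation}
\label{eq:mix}
\sum_{j\in W}e^{-u_j}\qq_j(\tau\le\nu_j)=\ee\big(D\,1_{\{\tau<\infty\}}\big),
\qquad D=\sum_{j\in W:\ t_j\ge V_\tau}e^{-u_j}Z_\tau(\theta_j).
\end{equation}

\smallskip
\noindent\textit{Lower bound for $\qq_j(\tau\le\nu_j)$.}
Write $\nu=\nu_j$. We have $V_{\nu+1}>t_j$ and
$\sigma_{\nu+1}^2\le v^2V_{\nu+1}/(2L_j)$, so
\[
t_j(1-K/L_j)\le V_\nu\le t_j .
\]
In particular $\nu>m$, and both $a(V_\nu)/a(t_j)$ and $b(V_\nu)/b(t_j)$ equal
$1+O(1/L_j)$. Hence, by \eqref{eq:low},
\[
C_\nu'(\theta_j)\ge a(t_j)k'(\lambda_j)-Kb(t_j)=\hat f(t_j)-Kb(t_j).
\]
Put $N=S_\nu-S_m-C_\nu'(\theta_j)$. Under $\qq_j$, this is the terminal value of a
centered martingale with increments bounded by $2\beta(t_j)$. Its predictable
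variance is $C_\nu''(\theta_j)$, which lies in $[ct_j,Kt_j]$ by
Lemma~\ref{lem:step}. Burkholder's inequality \cite[Theorem 2.11]{HH} bounds the
fourth moment of a martingale by a constant times the sum of the second moment
of its predictable variance and the fourth moment of its largest increment.
Thus $\ee_{\qq_j}N^4\le Kt_j^2$. By H\"older's inequality,
\[
\ee_{\qq_j}N^+=\tfrac12\ee_{\qq_j}|N|
\ge\tfrac12(\ee_{\qq_j}N^2)^{3/2}(\ee_{\qq_j}N^4)^{-1/2}\ge c\sqrt{t_j}.
\]
The Paley--Zygmund inequality then gives $\qq_j(N>c\sqrt{t_j})\ge c$. Since
$Kb(t_j)+M=o(\sqrt{t_j})$ and $j\in J$, on this event
$S_\nu>\hat f(t_j)\ge f(V_\nu)$. Therefore
\begin{equation}
\label{eq:Q}
\qq_j(\tau\le\nu_j)\ge c,\qquad j\in W .
\end{equation}

\smallskip
\noindent\textit{Upper bound for $D$.}
Let $\tau<\infty$ and $s=V_\tau$. Take $j\in W$ with $\rho=s/t_j\le1$. By the
definition of $\tau$ we have $S_{\tau-1}\le f(s)+M$. Also
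$f(s)\le\sqrt\rho\,\hat f(t_j)$ and $\theta_j(2M+\beta(t_j))\le K$. Thus
\begin{equation}
\label{eq:Z}
\log Z_\tau(\theta_j)\le\theta_j\sqrt\rho\,\hat f(t_j)-C_\tau(\theta_j)+K .
\end{equation}
If $\rho\le L_j^{-2}$, the right-hand side is at most $K$, because
$\theta_j\hat f(t_j)\le KL_j$ and $C_\tau\ge0$. By \eqref{eq:window}, these indices
contribute at most $K$ to $D$.

If $\rho>L_j^{-2}$, then $\sqrt{t_j}\le s\le t_j$ and $V_m\le s/L(s)$. From
\eqref{eq:Z}, \eqref{eq:low} and Lemma~\ref{lem:tangent},
\[
e^{-u_j}Z_\tau(\theta_j)\le K\exp\big(-cL_j(1-\sqrt\rho)^2\big).
\]
For these indices $L(s)\le L_j\le2L(s)$ and
$0\le\log(t_j/s)\le2\log(2L(s))$. Number them $i=0,1,\dots$ in increasing order.
The $i$th one satisfies $\log(1/\rho)\ge i/\sqrt{2L(s)}$, so there are at most
$KL(s)$ of them. As $1-\sqrt\rho\ge c\min(1,\log(1/\rho))$, their contribution to
$D$ is at most
\[
K\sum_{0\le i\le KL(s)}\exp\big(-c\min(i^2,L(s))\big)\le K .
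\]

Hence $D\le K$. Together with \eqref{eq:window}--\eqref{eq:Q}, this gives
\eqref{eq:goal} on $\{|S_m|+V_m\le M\}$, with $c_0$ independent of $m$ and $M$.
Letting $M\to\infty$ completes the proof.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:test}]
Let $X\in\mathscr M(v)$. Fix $m$ and put $\zeta_m=\inf\{n>m:B_n>\beta_n\}$, so that
$\{\zeta_m\le n\}\in\ff_{n-1}$. On an enlarged space take independent symmetric
signs $r_n$, independent of all the $\ff_n$, and set
\[
X_n'=X_n1_{\{n<\zeta_m\}}+\frac v{\sqrt2}\,r_n1_{\{n\ge\zeta_m\}} .
\]
With respect to $\ff_n\vee\sigma(r_1,\dots,r_n)$, this is a martingale difference
sequence that is regular after $m$. It is conditionally symmetric if $X$ is.
Lemma~\ref{lem:step}, applied to the conditional laws, shows that $X'$ is of upper
type $+$ and of lower type $-$. In the symmetric case it is of lower type $0$.
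So Lemmas~\ref{lem:conv} and~\ref{lem:div} give (i) and (ii) for $X'$. Since $X'=X$
on $\{\zeta_m=\infty\}$ and $\pp(\zeta_m=\infty)\to1$, they hold for $X$.

For (iii), it is enough to construct an independent sequence $X^\eps$ of both
upper and lower type $\eps$. Let $\gamma_n=1\vee\beta(n)$, and let $X_n^+$ be
independent with
\[
\pp(X_n^+=\gamma_n)=\frac1{1+\gamma_n^2},\qquad
\pp(X_n^+=-1/\gamma_n)=\frac{\gamma_n^2}{1+\gamma_n^2}.
\]
These variables are centered with variance one. So $V_n=n$, and
$|X_n^+|\le\gamma_n=\beta_n$ for large $n$. With
$E=\exp(\theta\gamma_n+\theta/\gamma_n)$ we have, uniformly in
$|\theta|\gamma_n\le A$,
\[
\kappa_n'(\theta)=\frac{E-1}{\gamma_n+E/\gamma_n}
=\frac{e^{\theta\gamma_n}-1}{\gamma_n}+O(\gamma_n^{-3}).
\]
Since $\sum_n\gamma_n^{-3}<\infty$, the sequence $X^+$ is of both types $+$. The same
formula for negative $\theta$ shows that $X^-=-X^+$ is of both types $-$.

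Finally, choose $\sigma_n>0$ recursively so that
$\sigma_n=\beta(V_{n-1}+\sigma_n^2)$. This is possible by continuity, because
$\beta\ge v/\sqrt2$ and $\beta(t)=o(\sqrt t)$. For $X_n^0=\sigma_nr_n$ we have
$V_n\to\infty$, $\sigma_n=\beta_n$ and $\kappa_n(\theta)=\psi_0(\theta\beta_n)$. So
$X^0$ is of both types $0$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}}

\medskip
\noindent\textit{Step 1.} The bounds \eqref{eq:range} hold, and
$\ell(X^\eps)=\Lambda_\eps(v)$ a.s.

\begin{proof}
For $x>0$, the integral $\mathscr J_\eps(xa)$ is finite if and only if
$R_\eps(x)>1$, that is, $x>\Lambda_\eps(v)$. Theorem~\ref{thm:test}(iii) therefore
gives the value of $\ell(X^\eps)$. Under \eqref{eq:A2}, both $X$ and $-X$ belong to
$\mathscr M(v')$ for each $v'>v$. So parts (i) and (ii) of that theorem give
\eqref{eq:range} with $v'$ in place of $v$. Let $v'\downarrow v$.
\end{proof}

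\noindent\textit{Step 2.} For independent summands, \eqref{eq:two} holds.

\begin{proof}
By the continuity of $\Lambda_0$, we may assume that $X$ is regular after some $m$.
We use the notation of Section~\ref{sec:aux} with $\eps=0$. Fix $\lambda>0$ with
$x=k'(\lambda)<\Lambda_0(v)$, fix $\delta>0$ with $R(x)+\delta<1$, and let
$\Gamma>1$. Put
\[
n_l=\max\{n:V_n\le\Gamma^l\},\qquad T_l=V_{n_l},\qquad U_l=S_{n_l}-S_{n_{l-1}} .
\]
Since $\sigma_n^2=o(V_n)$, we have $T_l\sim\Gamma^l$.

For large $l$, let $\theta=\lambda/b(T_l)$. For $m<i\le n_l$ put
$w_i=\tanh(\theta\beta_i)$ and $Y_i=w_iX_i/\beta_i$, so that
$|Y_i|\le w_i\le\tanh(v\lambda)<1$. Let $\pp_\pm$ be the probability measures with
densities
\[
D_\pm=\prod_{n_{l-1}<i\le n_l}(1\pm Y_i).
\]
The summands remain independent under $\pp_\pm$. The two measures move the mean of
$U_l$ by the same amount in opposite directions. By Lemma~\ref{lem:sum} and the
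bound $w_i/\beta_i\le\theta$,
\[
\pm\ee_\pm U_l=\sum_{n_{l-1}<i\le n_l}\frac{\sigma_i^2w_i}{\beta_i}
\ge H_{n_l}'(\theta)-\theta T_{l-1}
=\big(x-\lambda/\Gamma+o(1)\big)a(T_l).
\]
Moreover $\operatorname{Var}_\pm U_l\le2T_l$ and
$\operatorname{Var}_\pm\log D_\pm\le K\theta^2T_l\le KL(T_l)$.

Next we bound the average of the two relative entropies. Let
\[
\eta(y)=\tfrac12\big[(1+y)\log(1+y)+(1-y)\log(1-y)\big]
=\sum_{j\ge1}\frac{y^{2j}}{2j(2j-1)} .
\]
Then $\eta(y)/y^2$ increases with $|y|$, and
$\eta(\tanh z)=z\psi_0'(z)-\psi_0(z)$. Hence, by Lemma~\ref{lem:sum},
\begin{align*}
\tfrac12\big(\ee_+\log D_++\ee_-\log D_-\big)
&=\sum_{n_{l-1}<i\le n_l}\ee\,\eta(Y_i)
\le\sum_{m<i\le n_l}\frac{\sigma_i^2}{\beta_i^2}\eta(w_i)\\
&=\theta H_{n_l}'(\theta)-H_{n_l}(\theta)=L(T_l)R(x)+O(1).
\end{align*}
So for at least one sign, which may depend on $l$, we have
$\ee_\pm\log D_\pm\le L(T_l)R(x)+K$. For that sign and large $l$, Chebyshev's
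inequality shows that the event
\[
\big\{\pm U_l\ge(x-\lambda/\Gamma-\delta)a(T_l),\quad
\log D_\pm\le(R(x)+\delta)L(T_l)\big\}
\]
has $\pp_\pm$-probability at least $1/2$. Consequently,
\[
\pp\big(|U_l|\ge(x-\lambda/\Gamma-\delta)a(T_l)\big)
\ge\tfrac12(\log T_l)^{-R(x)-\delta}.
\]
These probabilities are not summable and the $U_l$ are independent, so infinitely
many of the events occur a.s. By Step 1,
$\limsup_l|S_{n_{l-1}}|/a(T_l)\le\Lambda_+(v)\Gamma^{-1/2}$. Therefore
\[
\ell^*(X)\ge x-\lambda/\Gamma-\delta-\Lambda_+(v)\Gamma^{-1/2}\quad\text{a.s.}
\]
Let $\Gamma\to\infty$, then $\delta\downarrow0$, and finally
$x\uparrow\Lambda_0(v)$.
\end{proof}

\noindent\textit{Step 3.} There is $\tilde X\in\mathscr M(v)$ with
$\ell^*(\tilde X)=\Lambda_-(v)$ a.s.

\begin{proof}
We direct the large jumps of $X^-$ towards the origin. Put $\tilde S_0=0$ and
\[
\tilde X_n=\operatorname{sgn}(\tilde S_{n-1})X_n^-,\qquad
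\tilde S_n=\tilde S_{n-1}+\tilde X_n,
\]
where $\operatorname{sgn}0=1$. Then $\tilde X\in\mathscr M(v)$, $V_n=n$, and
\[
|\tilde S_n|=\big||\tilde S_{n-1}|+X_n^-\big|
\le\max\big(|\tilde S_{n-1}|+X_n^-,\gamma_n\big).
\]
Let $S_n^-$ be the partial sums of $X^-$, and let
$W_n=\max_{0\le i\le n}(S_n^--S_i^-)$. Since $W_n=\max(W_{n-1}+X_n^-,0)$ and
$\gamma_n$ is non-decreasing, induction gives $|\tilde S_n|\le W_n+\gamma_n$.

For $\theta>0$ the process $e^{\theta W_n}$ is a submartingale. Doob's $L^2$
inequality, applied to the submartingale
$\exp(\theta(S_N^--S_{N-i}^-)/2)$, $0\le i\le N$, gives
$\ee e^{\theta W_N}\le4\ee e^{\theta S_N^-}$. Take $\lambda$ with
$x=k_-'(\lambda)>\Lambda_-(v)$, and let $\theta=\lambda/b(N)$. The maximal inequality
and \eqref{eq:up}, with $\eps=-$, yield for large $N$
\[
\pp\Big(\max_{n\le N}W_n\ge xa(N)\Big)
\le K\exp\big(-\theta xa(N)+G(N,\theta)\big)=K(\log N)^{-R_-(x)} .
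\]
As $R_-(x)>1$, this is summable along $N=\lfloor\Gamma^l\rfloor$ for every
$\Gamma>1$. Since $\gamma_n=o(a(n))$, we get $\ell^*(\tilde X)\le x\sqrt\Gamma$ a.s.
Let $\Gamma\downarrow1$ and $x\downarrow\Lambda_-(v)$. The reverse inequality is part
of \eqref{eq:range}.
\end{proof}

\noindent\textit{Step 4.} Statements (a), (b) and (c) hold.

\begin{proof}
Construct $X^-$, $X^0$, $X^+$ and $\tilde X$ with a parameter $v'\in(0,v]$ in place
of $v$. All four satisfy \eqref{eq:A1}--\eqref{eq:A2}. By Steps 1 and 3 and the
symmetry of $X^0$, a.s.,
\[
\ell(X^\pm)=\Lambda_\pm(v'),\qquad \ell^*(X^+)=\Lambda_+(v'),\qquad
\ell^*(X^0)=\Lambda_0(v'),\qquad \ell^*(\tilde X)=\Lambda_-(v').
\]
By Lemma~\ref{lem:rate}, as $v'$ runs over $(0,v]$, the number $\Lambda_\eps(v')$
takes the value $\Lambda_\eps(v)$ and every value strictly between $1$ and
$\Lambda_\eps(v)$. The remaining value $1$ is attained by the simple random walk.
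\end{proof}

\end{document}
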